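# Strongly stratified inviscid flow between rigid walls: uniform lifespan and the boundary layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional inviscid Boussinesq equations in a channel with buoyancy frequency $N(z)/\varepsilon$. For every positive analytic $N$ and all horizontally analytic data, the solution exists on a time interval independent of $\varepsilon$. No smallness, preparation or boundary compatibility beyond impermeability is assumed. For constant $N$ we determine the leading asymptotics uniformly up to the walls. They consist of a layerwise Euler flow, fast internal waves, and nonlinear boundary layers solving the system derived formally by Klein and Liu. The estimates hold in $L^p_tL^\infty_{x,z}$ for every finite $p$, and they fail for $p=\infty$ whenever the wall temperature is not constant.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T^2\times(0,1)\ni(x,z)$. The operators $\nabla$, $\operatorname{div}$ and $|D|=(-\Delta_x)^{1/2}$ act in $x$ only. For a velocity $u=(v,w)$ and a buoyancy $\theta$, consider

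$$
\begin{aligned}
&\partial_tu+u\cdot\nabla_{x,z}u+\varepsilon^{-1}\nabla_{x,z}P=\varepsilon^{-1}\theta e_3,&&\operatorname{div}v+\partial_zw=0,\\
&\partial_t\theta+u\cdot\nabla_{x,z}\theta=-\varepsilon^{-1}N^2(z)\,w,&&w|_{z=0,1}=0 .
\end{aligned}\tag{1.1}
$$

The two basic questions are whether solutions live for a time independent of $\varepsilon$, and what they look like as $\varepsilon\to0$. After rescaling, the first asks whether a perturbation of size $\varepsilon$ of a fixed stable stratification lives for a time of order $1/\varepsilon$.

### Previous results

Without walls and for constant $N$, the large terms are skew-adjoint in every Sobolev space. The limit is known on the torus [EM] and in $\mathbb R^3$ [W, T]. With walls, the best results known to me are the following.

* Desjardins, Lannes and Saut [DLS, Theorem 2] obtain a uniform lifespan in Sobolev spaces under two restrictions. First, $N$ is constant. Second, the data satisfy $\partial_z^{2j}\theta=\partial_z^{2j}w=\partial_z^{2j+1}v=0$ on the walls, so that the walls can be removed by reflection.
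* Without these restrictions, the known lifespan is of order $\varepsilon$ in the scaling (1.1). See Fradin [F], who points out both gaps.
* Klein and Liu [KL] observe, for $N\equiv1$, that a nonconstant wall temperature creates a layer of thickness $\varepsilon$. They derive its equations formally and study them for analytic, exponentially decaying profiles. They leave open the validity of the expansion and the joint analysis of fast waves and the slow layer.

### Results

Write $f=\sum_{k\in\mathbb Z^2}f^k(z)e^{ik\cdot x}$, $\langle k\rangle=1+|k|$, and $\operatorname{av}f$ for the horizontal mean. We assume only that $U_0=(v_0,w_0,\theta_0)$ satisfies, for some $\tau_0,E>0$,

$$
\operatorname{div}v_0+\partial_zw_0=0,\qquad w_0|_{z=0,1}=0,\qquad \sum_ke^{\tau_0\langle k\rangle}\|U_0^k\|_{W^{1,\infty}(0,1)}\le E. \tag{1.2}
$$

Below, $L^pL^\infty$ means $L^p$ in $t\in(0,T)$ and $L^\infty$ in space.

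**Theorem 1 (uniform lifespan).** *Let $N>0$ be real analytic on $[0,1]$. There is $T=T(N,\tau_0,E)>0$ such that, for all $\varepsilon\in(0,1]$ and all data (1.2), system (1.1) has a unique Lipschitz solution $\mathbf U^\varepsilon=(u^\varepsilon,\theta^\varepsilon)$ on $[0,T]\times\overline\Omega$. For every $p<\infty$,*

$$
\|\mathbf U^\varepsilon\|_{L^pL^\infty}+\|\nabla\mathbf U^\varepsilon\|_{L^pL^\infty}+\varepsilon\|\partial_z\mathbf U^\varepsilon\|_{L^pL^\infty}\le C(p,N,\tau_0,E).
$$

*If $U_0$ is smooth, so is the solution.*

To state the asymptotics, extend $v,N$ evenly and $w,\theta$ oddly to $\mathbb S=\mathbb R/2\mathbb Z$. The extension of $\theta$ generally jumps at the walls. Let $\mathbb P$ be the Leray projector on $\mathbb T^2\times\mathbb S$, with $\mathbb P=\operatorname{diag}(1,1,0)$ for $k=0$. Let $\mathbb P_{\rm h}$ be the Leray projector on $\mathbb T^2$, equal to the identity on constants. For $M=(M_{\rm h},M_3)$ put

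$$
\mathcal L(M,\theta)=\big(\mathbb P(\theta e_3),\,-N^2(\mathbb PM)_3\big),\qquad
\Pi(M,\theta)=\big(\mathbb PM-(\mathbb P_{\rm h}M_{\rm h},0),\ \theta-\operatorname{av}\theta\big).
$$

Thus $\mathcal T(t)=e^{t\mathcal L/\varepsilon}$ is the linear flow, $\Pi$ projects onto internal waves, and $\Pi\mathcal L=\mathcal L\Pi=\mathcal L$. Let $S_\lambda=\chi(D_z/\lambda)$, where $\chi\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$.

**Theorem 2 (expansion up to the walls).** *Let $N\equiv1$ and fix $U_0$ as in (1.2). For every $p<\infty$, as $\varepsilon\to0$,*

$$
\mathbf U^\varepsilon=\bar U+e^{t\mathcal L/\varepsilon}S_{\varepsilon^{-1/2}}\,\mathcal U+U_b\Big(t,x,\frac z\varepsilon\Big)+U_b^{\rm top}\Big(t,x,\frac{1-z}\varepsilon\Big)+o(1)\quad\text{in }L^pL^\infty. \tag{1.3}
$$

*The profiles do not depend on $\varepsilon$ and are determined as follows.*

1. *$\bar U=(\bar v,0,\operatorname{av}\theta_0)$, where $\bar v(\cdot,\cdot,z)$ solves the two-dimensional Euler equations with data $\mathbb P_{\rm h}v_0(\cdot,z)$.*
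2. *$\mathcal U$ is the unique solution of the resonant equation (7.4), with data $\Pi U_0$.*
3. *$U_b=(v_b,0,\theta_b)(t,x,Z)$ tends to $0$ in $L^pL^\infty(\{Z>\ell\})$ as $\ell\to\infty$. With $V=\bar v|_{z=0}$, it solves the Klein–Liu system in distributions:*

$$
\begin{aligned}
&\partial_tv_b+(V+v_b)\cdot\nabla v_b+v_b\cdot\nabla V+w_b\partial_Zv_b+\nabla P_b=0,\qquad\partial_ZP_b=\theta_b,\\
&\partial_t\theta_b+(V+v_b)\cdot\nabla\theta_b+w_b\partial_Z\theta_b+w_b=0,\\
&\operatorname{div}v_b+\partial_Zw_b=0,\qquad w_b|_{Z=0}=0 .
\end{aligned}\tag{1.4}
$$

*The layer $U_b$ is selected uniquely by the radiation condition of Section 6. It depends only on the wall traces of $\mathbb P_{\rm h}v_0$ and $\theta_0$. The top layer is obtained by the symmetry $(z,w,\theta)\mapsto(1-z,-w,-\theta)$.*

In particular, bulk waves of size one do not affect the layer at leading order.

**Theorem 3 (onset of the layer, and sharpness).** *In Theorem 2, let $b=(\theta_0-\operatorname{av}\theta_0)|_{z=0}$.*

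*(a) $U_b\equiv0$ if and only if $b\equiv0$. With $J_0$ the Bessel function,*

$$
\lim_{t_0\to0}\frac1{t_0}\int_0^{t_0}\Big\|(v_b,\theta_b)(t)-\big(\nabla|D|^{-1},1\big)J_0\big(2\sqrt{tZ|D|}\big)\,b\Big\|_{L^\infty}dt=0 .
$$

*(b) If $b\not\equiv0$, then $\|\theta^\varepsilon\|_{L^\infty((0,t_0)\times\Omega)}\to\infty$ as $\varepsilon\to0$, for every $t_0\in(0,T]$.*

By (a), a temperature contrast on the wall instantly creates the wind $\nabla|D|^{-1}b$. The layer starts from a profile independent of $Z$, so it lies outside the exponentially decaying class of [KL]. By (b), no norm that controls $L^\infty$ is bounded uniformly in $t$ and $\varepsilon$.

The hydrostatic equations (1.4) can be ill-posed at finite regularity [BCE]. I do not know whether horizontal analyticity is necessary for data independent of $\varepsilon$.

### Method

We remove vertical transport by following material surfaces, as in [Br, BD, F]. In the vertical variable we use $B^{1/2}_{2,\infty}$, which allows jumps but just fails to control $L^\infty$. The missing logarithm is recovered, on average in time, from vertical dispersion. This uses Strichartz estimates on short intervals, in the spirit of [BGT]. The one remaining singular term is treated by a normal form [Sh]. We close with a radius of analyticity that depends on the solution, as in [C]. Standard Littlewood–Paley facts are taken from [BCD].

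## 2. Function spaces

The vertical variable is now $y\in\mathbb S$, with dual variable $m\in\pi\mathbb Z$. Functions are Lipschitz on $(0,1)$ and on $(-1,0)$, and $f'$ denotes the almost everywhere derivative. Vector unknowns have the parities stated above. Implicit constants may depend on $N,\tau_0,p$, but never on $\varepsilon$ or on frequencies.

Let $f_1=S_1f$, which is the mean, and $f_\lambda=(S_\lambda-S_{\lambda/2})f$ for $\lambda=2,4,\dots$. Put

$$[f]=\sup_{s\ne0}|s|^{-1/2}\|f(\cdot+s)-f\|_2 .$$

Then $[f]+\|f\|_2\simeq\sup_\lambda\lambda^{1/2}\|f_\lambda\|_2$ is the norm of $B^{1/2}_{2,\infty}=(L^2,H^1)_{1/2,\infty}$. By interpolation, Lipschitz multipliers and bi-Lipschitz changes of variable act boundedly on this space. For $k\in\mathbb Z^2$ define

$$
\|f\|_{Y_k}=[f]+\langle k\rangle\|f\|_2,\qquad
\|f\|_{X_k}=\|f\|_{Y_k}+\varepsilon\|f'\|_\infty,\qquad
\|f\|_{A_k}=\|f\|_{X_k}+\|f\|_\infty .
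$$

The jumps of $f$ are at most $[f]$. This fact and Bernstein's inequality give

$$
\|f_\lambda\|_\infty\lesssim\|f\|_{Y_k},\qquad\|(1-S_\lambda)f\|_\infty\lesssim\|f\|_{X_k}\ \text{ if }\lambda\ge\tfrac1{2\varepsilon}. \tag{2.1}
$$

For a function of $(x,y)$ and a radius $\tau\in[0,\tau_0]$, put $\|f\|_A=\sum_ke^{\tau\langle k\rangle}\|f^k\|_{A_k}$. Define $X$ and $Y$ in the same way. The norm $A^1$ has an extra factor $\langle k\rangle$ in the sum. The definitions give $\|fg\|_{A_{k+l}}\lesssim\|f\|_{A_k}\|g\|_{A_l}$, and hence

$$
\|fg\|_A\lesssim\|f\|_A\|g\|_A,\qquad\|fg\|_{A^1}\lesssim\|f\|_{A^1}\|g\|_A+\|f\|_A\|g\|_{A^1}. \tag{2.2}
$$

On the mode $k$, the entries of $\mathbb P-\operatorname{diag}(1,1,0)$ are convolutions with bounded multiples of the periodizations of $|k|e^{-|k||y|}$ and $|k|e^{-|k||y|}\operatorname{sgn}y$. So $\mathbb P$ and $\mathbb Q=1-\mathbb P$ are uniformly bounded on $L^\infty$, on $Y_k$, and on continuous fields in $X_k$ and $A_k$. They satisfy

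$$
\partial_y\mathbb P(fe_3)=-\mathbb P(\nabla f,0),\qquad\partial_y\mathbb Q(f,0)=\mathbb Q(e_3\operatorname{div}f),\qquad\partial_y(\mathbb Pf)_3=-\operatorname{div}(\mathbb Pf)_{\rm h}. \tag{2.3}
$$

The three operators being differentiated in (2.3) have symbols bounded by
$$\omega(k,m)=\frac{|k|}{\sqrt{|k|^2+m^2}},\qquad \omega(0,m):=0 .$$
Consequently, on the mode $k$,

$$
\|\partial_y\mathcal Lf\|_\infty\lesssim\langle k\rangle\|f\|_\infty,\quad
\|\partial_y\mathcal Lf\|_{Y_k}\lesssim\langle k\rangle\|f\|_{A_k},\quad
\|\mathcal Lf\|_{Y_k}\lesssim\langle k\rangle\|(1-\partial_y^2)^{-1/2}f\|_{Y_k}. \tag{2.4}
$$

## 3. Material surfaces

Let $z=y+\zeta(t,x,y)$ be the material surface that is initially flat at height $y$. Regard all unknowns as functions of $(t,x,y)$, and set

$$
\xi=\zeta/\varepsilon,\qquad\beta=\nabla\zeta,\qquad\sigma=\partial_y\zeta,\qquad h=1+\sigma .
$$

The material derivative becomes $D_t=\partial_t+v\cdot\nabla$, and $D_t\zeta=w$. Define

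$$
(a,c)=u+w(\beta,\sigma),\qquad F=u+(\sigma v,-v\cdot\beta).
$$

By the chain rule, incompressibility reads $\mathbb QF=0$, and $\partial_t\zeta=F_3$. The momentum equations become

$$
D_tv+\beta D_tw+\varepsilon^{-1}\nabla P=\theta\nabla\xi,\qquad hD_tw+\varepsilon^{-1}\partial_yP=\varepsilon^{-1}h\theta .
$$

Since $D_t\beta=\nabla w-\sum_j\beta_j\nabla v_j$ and $D_th=-h\operatorname{div}v$, they are equivalent to

$$
\begin{gathered}
\partial_t(a,c)+\varepsilon^{-1}\nabla_{x,y}P=\varepsilon^{-1}h\theta e_3+Q,\\
Q_{\rm h}=\theta\nabla\xi-v\cdot\nabla a-\sum_ja_j\nabla v_j+\tfrac12\nabla|u|^2,\qquad Q_3=-\operatorname{div}(cv).
\end{gathered}\tag{3.1}
$$

Let $M=\mathbb P(a,c)$. This definition and the constraint $\mathbb QF=0$ are together equivalent to $M=\mathbb PM$ and

$$
u=M-\mathbb P(w\beta,w\sigma)-\mathbb Q(\sigma v,-v\cdot\beta). \tag{3.2}
$$

Finally, let $\vartheta=\theta+N^2(y)\xi$. For $0<y<1$ let $\Gamma=(N^2(y+\zeta)-N^2(y))/\zeta$, and extend it oddly. Since $N$ is analytic, $\Gamma=\sum_j\Gamma_j(y)\zeta^j$ with $\|\Gamma_j\|_{A_0}\le C^{j+1}$. System (1.1) becomes

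$$
\partial_tM=\varepsilon^{-1}\mathbb P(h\theta e_3)+\mathbb PQ,\qquad
\partial_t\vartheta=q:=-v\cdot\nabla\vartheta-\Gamma\xi w,\qquad
\partial_t\zeta=F_3, \tag{3.3}
$$

with data $(u_0,\theta_0,0)$. Among the unknowns, only $\theta$ and $\vartheta$ may jump at the walls. The product $\theta\nabla\xi$ is continuous, because $\xi$ vanishes there.

Each step is reversible. A solution of (3.2)–(3.3) that is smooth in $x$ and Lipschitz on $[0,T]\times\overline\Omega$, with $\sigma$ Lipschitz and $|\sigma|\le\frac12$, gives a Lipschitz solution of (1.1).

Write
$$U=(M,\theta),\qquad B=(\zeta,\beta,\sigma),\qquad W=(U,\vartheta,B).$$
Note that $\xi=N^{-2}(\vartheta-\theta)$ is controlled by $W$.

**Lemma 3.1.** *There is $\delta\in(0,\frac12]$ such that, if $\|B\|_A\le\delta$, then (3.2) determines $u$. The right sides of (3.3) then give*

$$
\partial_tU=\varepsilon^{-1}\mathcal L(hU)+G,\qquad\partial_tB=\dot B:=(F_3,\nabla F_3,-\operatorname{div}F_{\rm h}), \tag{3.4}
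$$

*where $\|(G,q,\dot B)\|_A\lesssim(1+\|W\|_A)^2\|W\|_{A^1}$.*

*Proof.* A Neumann series and (2.2) give $\|u\|_A\lesssim\|M\|_A$ and $\|u\|_{A^1}\lesssim\|M\|_{A^1}+\|B\|_{A^1}\|M\|_A$. Also $\|\Gamma\|_A\lesssim1$. The stated bound follows for $\mathbb PQ$, $q$ and $\dot B$.

It remains to treat $\partial_t\theta=q-\varepsilon^{-1}N^2F_3$. We have
$$F=\mathbb PF=M+\mathbb P\big[\sigma(v,-w)-(w\beta,v\cdot\beta)\big].$$
With $I'=\operatorname{diag}(1,1,-1)$, equation (3.2) gives $(v,-w)=M+\Phi_0+\varepsilon\Phi_1$, where

$$
\Phi_0=-2M_3e_3-I'\big[\mathbb P(\sigma we_3)+\mathbb Q(\sigma v,0)\big],\qquad
\Phi_1=I'\big[\mathbb Q((v\cdot\nabla\xi)e_3)-\mathbb P(w\nabla\xi,0)\big].
$$

Since $\sigma=\varepsilon\partial_y\xi$, we obtain $F_3=(\mathbb P(hM))_3+\varepsilon\Psi$ with

$$
\Psi=\Big(\mathbb P\big[\partial_y(\xi\Phi_0)-\xi\,\partial_y\Phi_0+\sigma\Phi_1-(w\nabla\xi,v\cdot\nabla\xi)\big]\Big)_3 .
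$$

By (2.3), each of the two $y$-derivatives here becomes one horizontal derivative. Thus $\Psi$ obeys the stated bound, and $G=(\mathbb PQ,\,q-N^2\Psi)$. ∎

## 4. Linear estimates

For fixed $k$ and a function $\varphi(t)\ge0$, put
$$\mathcal M_p(\varphi)=\Big(\int_0^\infty\langle k\rangle e^{-\langle k\rangle t}\varphi(t)^p\,dt\Big)^{1/p}.$$
Let $\gamma_\lambda=\lambda^{-1/8}+(\varepsilon\lambda)^{1/4}$. For $p<\infty$, the sum $\sum_{\lambda\le1/\varepsilon}\gamma_\lambda^{2/p}$ is bounded uniformly in $\varepsilon$.

**Proposition 4.1.** *Let $f=\Pi f$ have horizontal frequency $k\ne0$, and let $2\le p<\infty$. Then*

$$
\sup_{t\in\mathbb R}\|\mathcal T(t)f\|_{Y_k}\lesssim\|f\|_{Y_k},\qquad\mathcal M_p\big(\|\mathcal T(t)f\|_{A_k}\big)\lesssim\|f\|_{X_k}. \tag{4.1}
$$

*If $N\equiv1$ and $\lambda\le1/\varepsilon$, then also*

$$
\mathcal M_p\big(\|(\mathcal T(t)f)_\lambda\|_\infty\big)\lesssim\gamma_\lambda^{2/p}\|f\|_{Y_k}. \tag{4.2}
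$$

*Proof.* Write $\mathcal T(t)f=(M,\theta)$, $\phi=ik\cdot M_{\rm h}/|k|$, $\varpi=\partial_y\phi+|k|M_3$ and $\rho=\theta/N^2$. Then $|M_{\rm h}|=|\phi|$ and

$$
\partial_yM_3=-|k|\phi,\qquad(|k|^2-\partial_y^2)M_3=|k|\varpi,\qquad\varepsilon\partial_t\varpi=|k|\theta,\qquad\varepsilon\partial_t\rho=-M_3 .
$$

*Step 1: the bound in $Y_k$.* The energy $\int|M|^2+|\theta/N|^2$ is conserved. For data in $H^1(\mathbb S)$, the identities above show that
$$\int|\varpi/N|^2+|\partial_y\rho|^2+|k|^2|\rho|^2$$
is conserved too. Since $\|\varpi\|_2^2=\|\partial_yM\|_2^2+|k|^2\|M\|_2^2$, the group is uniformly bounded for the norm $\|\partial_y\cdot\|_2+|k|\|\cdot\|_2$. Splitting $f=S_\lambda f+(1-S_\lambda)f$ gives

$$
\|(\mathcal T(t)f)_\lambda\|_2\lesssim\lambda^{-1}\big(\|\partial_yS_\lambda f\|_2+|k|\|f\|_2\big)+\|(1-S_\lambda)f\|_2\lesssim\lambda^{-1/2}\|f\|_{Y_k}.
$$

This proves the first bound in (4.1).

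*Step 2: a scalar equation.* We have $\|M_3\|_{H^1}\lesssim\|f\|_{Y_k}$, so $\|(M_3)_\lambda\|_\infty\lesssim\lambda^{-1/2}\|f\|_{Y_k}$. The remaining components are recovered from $\psi=\phi+\theta/N$, whose even and odd parts are $\phi$ and $\theta/N$.

Put $\bar N=\int_0^1N$, $r=\bar N^{-1}\int_0^yN\in\mathbb S$ and $s=\bar N|k|t/\varepsilon$. The identities above and $\varepsilon\partial_tM_3=\mathbb P_{33}\theta$ yield

$$
\partial_r\partial_s\psi=\psi+e,\qquad e=-N^{-1}\big(\mathbb P_{33}\theta+|k|^{-1}N'M_3\big). \tag{4.3}
$$

The symbol of $\partial_y\mathbb P_{33}$ is bounded by $|k|$, and $M_3$ vanishes where $N'$ jumps. Hence $\|e\|_{H^1}\lesssim\|f\|_{Y_k}$. From now on the dyadic blocks of $\psi$ and $e$ are taken in $r$. By Step 1, $\|\psi_\lambda\|_2\lesssim\lambda^{-1/2}\|f\|_{Y_k}$.

*Step 3: dispersion.* Let $\lambda\ge2$, and let $\chi_1\in C_c^\infty(\mathbb R\setminus\{0\})$ equal $1$ for $\frac12\le|m|\le2$. By Poisson summation, the kernel of $e^{s\partial_r^{-1}}\chi_1(D_r/\lambda)^2$ is a constant times

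$$
\sum_{j\in\mathbb Z}\lambda\int e^{i(\lambda(r+2j)m-s/(\lambda m))}\chi_1(m)^2\,dm,\qquad|r|\le1 .
$$

By van der Corput's lemma, each term is $O(\lambda^{3/2}|s|^{-1/2})$. If $|s|\le\lambda^2$ and $|j|$ exceeds a fixed constant, two integrations by parts bound the term by $O(\lambda^{-1}j^{-2})$. So the kernel is $O(\lambda^{3/2}|s|^{-1/2})$ for $|s|\le\lambda^2$. The $TT^*$ argument and Young's inequality give, for intervals $I$ with $|I|\le\lambda^2$,

$$
\frac1{|I|}\int_I\|e^{s\partial_r^{-1}}g_\lambda\|_\infty^2\,ds\lesssim\lambda^{3/2}|I|^{-1/2}\|g_\lambda\|_2^2 . \tag{4.4}
$$

On the real line there is no periodization, and (4.4) holds for all $\lambda>0$ and all $I$.

For $2\le\lambda\le1/\varepsilon$, take $|I|=L\lambda$ with $L=\min(\lambda^{1/2},(\varepsilon\lambda)^{-1})$. Then
$$\int_I\|\partial_r^{-1}e_\lambda\|_2\,ds\lesssim L\lambda^{-1}\|f\|_{Y_k}\le\lambda^{-1/2}\|f\|_{Y_k}.$$
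By (4.3), (4.4) and Duhamel's formula, the quadratic mean of $\|\psi_\lambda\|_\infty$ over $I$ is $\lesssim L^{-1/4}\|f\|_{Y_k}\le\gamma_\lambda\|f\|_{Y_k}$.

The time window $I_j=\{j\le|k|t\le j+1\}$ has $s$-length $\bar N/\varepsilon\gtrsim L\lambda$, so the same mean bound holds on $I_j$. Interpolating with (2.1), the $L^p$ mean of $\|\psi_\lambda\|_\infty$ on $I_j$ is $\lesssim\gamma_\lambda^{2/p}\|f\|_{Y_k}$. This is also trivially true for $\lambda=1$. When $N\equiv1$ we have $r=y$, and (4.2) follows.

*Step 4: summation.* For $\lambda>1/\varepsilon$, (4.3) gives $\|\partial_s\psi_\lambda\|_\infty\lesssim\lambda^{-1}\|f\|_{Y_k}$. Using (2.1) at $t=0$,
$$\Big\|\sum_{\lambda>1/\varepsilon}\psi_\lambda\Big\|_\infty\lesssim(1+|k|t)\|f\|_{X_k}.$$
Thus the $L^p$ mean of $\|\mathcal T(t)f\|_\infty$ on $I_j$ is $\lesssim(1+j)\|f\|_{X_k}$. By (2.4),
$$\varepsilon\|(\mathcal T(t)f)'\|_\infty\le\varepsilon\|f'\|_\infty+C\langle k\rangle\int_0^t\|\mathcal T(t')f\|_\infty\,dt'\lesssim(1+|k|t)^2\|f\|_{X_k}.$$
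Summing over $j$ against $e^{-j}$ completes the proof. ∎

**Lemma 4.2.** *Let $\mu(t)\ge1$, and take all norms at time $t$ with radius $\tau(t)=\tau(0)-\int_0^t\mu^2\ge0$. Suppose that $f=\Pi f$ and $\partial_tf=\varepsilon^{-1}\mathcal Lf+\mathcal F$. Then, for $2\le p<\infty$,*

$$
\sup_t\|f\|_Y+\int\mu\|f\|_{A^1}\,dt+\|f\|_{L^p_tA}\lesssim\|f(0)\|_X+\int\|\mathcal F\|_X\,dt ,
$$

*with constants independent of $\mu$. For the equation $\partial_tf=\mathcal F$, the same holds for any $f$, with $A$ in place of $X$ and $Y$.*

*Proof.* By Duhamel's formula and Minkowski's inequality, it suffices to treat $\mathcal T(t-t')g$ for $t\ge t'$, with $g$ a single mode $k$. Put $\varphi(t)=\|\mathcal T(t)g\|_{A_k}$. The decrease of the radius contributes the factor
$$d(t)=\exp\Big(-\langle k\rangle\int_{t'}^t\mu^2\Big)\le e^{-\langle k\rangle(t-t')} .$$
The bounds in $Y$ and $L^p_tA$ follow directly from (4.1). By Cauchy–Schwarz,

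$$
\int_{t'}\langle k\rangle\mu\, d\,\varphi(t-t')\,dt\le\Big(\int_{t'}\langle k\rangle\mu^2d\,dt\Big)^{1/2}\mathcal M_2(\varphi)\le\mathcal M_2(\varphi)\lesssim\|g\|_{X_k}.
$$

For $\partial_tf=\mathcal F$ the same argument applies with $\varphi$ constant. ∎

## 5. The normal form and the proof of Theorem 1

In (3.4), the term $\varepsilon^{-1}\mathcal L(\sigma U)=\mathcal L(U\partial_y\xi)$ loses a logarithm through high–high interactions with low output frequency. We absorb these interactions into the unknown. For $\kappa\in(0,1]$ define

$$
R(f,g)=\sum_{\nu\le\kappa/\varepsilon}R^\nu,\qquad R^\nu=\big((f-S_{8\nu}f)\,g\big)_\nu ,
$$

where $\nu$ is dyadic.

**Lemma 5.1.** *Let $f,\xi$ have horizontal frequency $k$, let $g$ have frequency $l$, and let $\sigma=\varepsilon\partial_y\xi$. With constants independent of $\kappa$:*

* *(a) $\|R(f,g)\|_{X_{k+l}}\lesssim\|f\|_{Y_k}\|g\|_{Y_l}$.*
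* *(b) $\|R(\sigma,g)\|_{A_{k+l}}\lesssim\kappa^{1/4}\|(\xi,\sigma)\|_{Y_k}\|g\|_{Y_l}$, and $\|R(\sigma,g)_\nu\|_\infty\lesssim(\varepsilon\nu)^{1/4}\|(\xi,\sigma)\|_{Y_k}\|g\|_{Y_l}$.*
* *(c) $\varepsilon^{-1}\|R(\sigma,g)\|_{X_{k+l}}\lesssim\|\xi\|_{Y_k}\|\partial_yg\|_{Y_l}$.*
* *(d) $\varepsilon^{-1}\|\mathcal L(\sigma g-R(\sigma,g))\|_{X_{k+l}}\lesssim\kappa^{-1}\langle k+l\rangle\|(\xi,\sigma)\|_{A_k}\|g\|_{A_l}$.*

*Proof.* For a sequence $d=(d_\lambda)$ put $|d|_k=\sup_\lambda\lambda^{1/2}d_\lambda+\langle k\rangle\|d\|_{\ell^2}$. Then $\|f\|_{Y_k}\simeq|(\|f_\lambda\|_2)|_k$, and the map $d\mapsto\big(\sum_{\lambda\ge\nu}(\nu/\lambda)^{1/4}d_\lambda\big)_\nu$ is bounded for $|\cdot|_k$.

Let $\tilde g_\lambda=(S_{4\lambda}-S_{\lambda/8})g$. By frequency support, $R^\nu=\sum_{\lambda\ge16\nu}(f_\lambda\tilde g_\lambda)_\nu$. Bernstein's inequality gives

$$
\|R^\nu\|_2\lesssim\sum_{\lambda\ge16\nu}(\nu/\lambda)^{1/2}d_\lambda,\qquad d_\lambda=\lambda^{1/2}\|f_\lambda\|_2\|\tilde g_\lambda\|_2,\qquad|d|_{k+l}\lesssim\|f\|_{Y_k}\|g\|_{Y_l}.
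$$

Also $\varepsilon\|R'\|_\infty\lesssim\sum_{\nu\le1/\varepsilon}\varepsilon\nu\cdot\nu^{1/2}\|R^\nu\|_2$. This proves (a).

For (b), insert $\|\sigma_\lambda\|_2\lesssim(\varepsilon\lambda)^{1/4}(\|\xi_\lambda\|_2+\|\sigma_\lambda\|_2)$. The factor $(\nu/\lambda)^{1/2}$ becomes $(\varepsilon\nu)^{1/4}(\nu/\lambda)^{1/4}$, and $\sum_{\nu\le\kappa/\varepsilon}(\varepsilon\nu)^{1/4}\lesssim\kappa^{1/4}$.

For (c), insert $\varepsilon^{-1}\|\sigma_\lambda\|_2\|\tilde g_\lambda\|_2\lesssim\|\xi_\lambda\|_2\|\partial_y\tilde g_\lambda\|_2$.

For (d), write
$$\sigma g-R(\sigma,g)=\sum_{\nu\le\kappa/\varepsilon}(g\,S_{8\nu}\sigma)_\nu+\sum_{\nu>\kappa/\varepsilon}(\sigma g)_\nu .$$
Its $L^\infty$ norm is controlled by (b). Let $d_\nu$ now be $(\varepsilon\nu)^{-1}$ times the $L^2$ norm of the $\nu$-th term. By (2.4) it suffices to bound $|d|_{k+l}$.

In the second sum, $d_\nu\le\kappa^{-1}\|(\sigma g)_\nu\|_2$ and the product estimate applies. In the first sum we have both

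$$
d_\nu\lesssim\|g\|_\infty\sum_{\lambda\le8\nu}\frac\lambda\nu\|\xi_\lambda\|_2\qquad\text{and}\qquad d_\nu\lesssim\|\xi\|_{Y_k}\sum_{\lambda\le32\nu}\Big(\frac\lambda\nu\Big)^{1/2}\|g_\lambda\|_2 .
$$

The latter holds because $g$ may be replaced by $S_{32\nu}g$. The former bounds $|d|_k$, and the latter bounds $\langle l\rangle\|d\|_{\ell^2}$. ∎

**Proof of Theorem 1.**

*Approximation.* Let $J$ restrict to $|k|\le K$, and apply it to the data and to the right sides of (3.3). Work with $M$ Lipschitz, $\vartheta$ piecewise Lipschitz and $\zeta\in W^{2,\infty}(\mathbb S)$. By (2.3) and Lemma 3.1, we get a locally Lipschitz ODE in a Banach space, as long as $B$ is small. Equations (3.4) hold with $J$ applied to their right sides.

Set $\tilde U=\Pi(U+JR(\sigma,U))$. Then $\partial_t\tilde U=\varepsilon^{-1}\mathcal L\tilde U+\mathcal F$, where

$$
\mathcal F=\Pi J\Big[G+\varepsilon^{-1}\mathcal L\big(\sigma U-R(\sigma,U)\big)+R(\partial_t\sigma,U)+R(\sigma,JG)+\varepsilon^{-1}R\big(\sigma,J\mathcal L(hU)\big)\Big].
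$$

We use Lemma 3.1 and parts (d), (a), (a), (c) of Lemma 5.1, with (2.4) for the last term. This gives

$$
\|\mathcal F\|_X+\|(G,q,\dot B)\|_A\le C_\kappa(1+\|W\|_A)^3\|W\|_{A^1}. \tag{5.1}
$$

Let $\tilde W=(\tilde U,(1-\Pi)U,\vartheta,B)$. Its last three components have time derivatives $J(1-\Pi)G$, $Jq$ and $J\dot B$.

*Uniform bounds.* Let $\tau_1=\tau_0/4$. Define the radius by the ODE

$$
\tau(0)=3\tau_1,\qquad\tau'=-\mu^2,\qquad\mu=\Lambda(1+\|W\|_A)^3,
$$

with $\Lambda\ge1$ to be chosen. By (1.2) and $\sigma(0)=0$, we have $\|\tilde W(0)\|_A\le E_0$ with $E_0=E_0(\tau_0,E)$. Consider the maximal subinterval $[0,t_*)$ of $[0,1)$ on which the solution exists and

$$
\|W\|_Y\le E_*,\qquad\|B\|_A\le\delta,\qquad\tau\ge2\tau_1 . \tag{5.2}
$$

If $\kappa^{1/4}E_*$ is small, Lemma 5.1(b) gives $\|W\|\le2\|\tilde W\|$ in each of $Y$, $A$ and $A^1$. Put $\mathcal D=\int\mu\|W\|_{A^1}dt$. On compact subintervals, Lemma 4.2 and (5.1) give

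$$
\sup_t\|W\|_Y+\mathcal D\le C_0\Big(E_0+\frac{C_\kappa}\Lambda\mathcal D\Big),\qquad
\|W\|_{L^p_tA}\le C_p\Big(E_0+\frac{C_\kappa}\Lambda\mathcal D\Big),\qquad
\sup_t\|B\|_A\le\frac{C_\kappa}\Lambda\mathcal D .
$$

Here $C_0\ge1$ and $C_p$ do not depend on $E_*,\kappa,\Lambda,K,\varepsilon$.

Choose $E_*=4C_0E_0$, then $\kappa$ small, then $\Lambda$ large. We obtain
$$\sup_t\|W\|_Y+\mathcal D\le E_*/2,\qquad\sup_t\|B\|_A\le\delta/2,\qquad\|W\|_{L^p_tA}\le2C_pE_0 .$$
The bound with $p=12$ gives $\int_0^t\mu^2\le Ct^{1/2}$. So $\tau\ge\frac52\tau_1$ for $t\le T$, where $T<\min(1,\tau_1)$ depends only on $N,\tau_0,E$. All conditions in (5.2) are thus improved for $t\le T$.

Moreover $\|\partial_tW\|_A\lesssim\varepsilon^{-1}\mu\|W\|_{A^1}$ is integrable, so the ODE can be continued. Hence $t_*\ge T$, and $\sup_{[0,T]}\|W\|_A\le C/\varepsilon$.

*The limit $K\to\infty$.* Fix $\varepsilon$. The modes $W^k$ are uniformly Lipschitz on $[0,T]\times[0,1]$, with exponential decay in $k$. By Arzelà–Ascoli, a subsequence converges to a solution of (3.3). The bounds pass to the limit, and the equation for $\tilde U$ holds with $J=1$. At the fixed radius $\tau_1$ we get, uniformly in $\varepsilon$,

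$$
|\sigma|\le\tfrac12,\qquad\sup_t\|W\|_Y+\|W\|_{L^p_tA^1}+\|\mathcal F\|_{L^p_tX}+\|(G,q,\dot B)\|_{L^p_tA}\le C(p,N,\tau_0,E). \tag{5.3}
$$

Section 3 now gives a Lipschitz solution of (1.1). The Eulerian operators $\varepsilon\partial_z$ and $\nabla$ are $h^{-1}\varepsilon\partial_y$ and $\nabla-h^{-1}(\nabla\xi)\varepsilon\partial_y$. So (5.3) and Hölder's inequality in time give the stated estimate.

Lipschitz solutions are unique by the $L^2$ estimate for a difference. For smooth data, the classical local solution therefore coincides with ours. Its Sobolev norms stay finite as long as its Lipschitz norm is integrable in time, so it is smooth up to $T$. ∎

## 6. The layer problem

From now on $N\equiv1$, and constants may depend on $E$. We write the layer equations in the material label $\eta\in\mathbb R$. Dyadic numbers range over $2^{\mathbb Z}$, with $f_\lambda=(S_\lambda-S_{\lambda/2})f$ for all $\lambda$.

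The unknown is $\hat W=(v,\theta,\vartheta,\sigma)$. With $\xi=\vartheta-\theta$, we require $\sigma=\partial_\eta\xi$ and $\operatorname{av}\xi=0$. Put $h=1+\sigma$ and $\mathcal E=\partial_tv+v\cdot\nabla v-\theta\nabla\xi$. The problem is

$$
\begin{gathered}
\partial_t\vartheta+v\cdot\nabla\vartheta=0,\qquad\partial_t\sigma+\operatorname{div}(hv)=0,\qquad\mathbb P_{\rm h}\mathcal E=0,\qquad\partial_\eta\mathcal E+\nabla(h\theta)=0,\\
(\vartheta,\sigma,\mathbb P_{\rm h}v,\partial_\eta v)|_{t=0}=(\theta_*(x,\eta),\,0,\,v_*(x),\,0).
\end{gathered}\tag{6.1}
$$

A weak solution is called **radiating** if it satisfies two conditions. First, for some $\tau>0$,
$$\mathfrak s(t):=\sum_ke^{\tau\langle k\rangle}\big(\|\hat W^k\|_\infty+[\hat W^k]\big)\in L^2(0,T).$$
Second, for each $k\ne0$,

$$
S_\lambda(k\cdot v^k,\theta^k)\to0\quad\text{in }L^2L^\infty\text{ as }\lambda\to0 . \tag{6.2}
$$

**Proposition 6.1.** *Problem (6.1) has at most one radiating solution.*

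*Proof.* On the modes $k\neq0$, put $\psi_\pm=|D|^{-1}\operatorname{div}v\pm\theta$. From (6.1), on each dyadic block,

$$
\begin{gathered}
\partial_t\psi_\pm=\pm|D|\partial_\eta^{-1}\psi_\pm+\mathcal F_\pm,\\
\mathcal F_\pm=|D|^{-1}\operatorname{div}(\theta\nabla\xi-v\cdot\nabla v)\mp v\cdot\nabla\vartheta+\partial_\eta^{-1}\big(|D|(\sigma\theta)\pm\operatorname{div}(\sigma v)\big).
\end{gathered}\tag{6.3}
$$

The data determine the initial values of the blocks. By (6.2), $\psi_\pm$ is the sum of its blocks.

We measure differences in weaker norms. Put

$$
[f]_*=\sup_\lambda\min(\lambda^{1/2},\lambda^{5/8})\|f_\lambda\|_2,\qquad|f|_A=[f]_*+\|f\|_\infty,\qquad|f|_X=[f]_*+\|(1-S_1)f\|_\infty .
$$

For bounded $f$ we have $[f]_*\simeq\sup_s\|f(\cdot+s)-f\|_2/\max(|s|^{1/2},|s|^{5/8})$. So $|\cdot|_A$ is an algebra norm.

Apply (4.4) on the line with $s=\pm|k|t$ and $|I|=1$. For $\lambda\le1$, it bounds the quadratic mean of $\|e^{s\partial_\eta^{-1}}f_\lambda\|_\infty$ by $C\lambda^{3/4}\|f_\lambda\|_2\le C\lambda^{1/8}[f]_*$, which is summable. Frequencies $\lambda>1$ are treated as in Step 4 of Proposition 4.1. Therefore
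$$\mathcal M_2\big(|e^{\pm t|k|\partial_\eta^{-1}}f|_A\big)\lesssim|f|_X .$$
So the two integral bounds of Lemma 4.2 hold for (6.3) in these norms, with $p=2$.

We also need the product estimate

$$
|\partial_\eta^{-1}(\sigma g)|_X\lesssim|(\xi,\sigma)|_A\,|g|_A ,\tag{6.4}
$$

in which $[\cdot]_*$ is replaced by $[\cdot]$ in either one of the two factors on the right. Normalize both factors to $1$. Frequencies above $1$ are covered by the algebra property. For $\nu\le1$,

$$
\begin{aligned}
\|(\sigma g)_\nu\|_2&\lesssim\|S_{8\nu}\sigma\|_2\|g\|_\infty+\nu^{1/2}\sum_{\lambda\ge16\nu}\|\sigma_\lambda\|_2\|\tilde g_\lambda\|_2\\
&\lesssim\nu^{3/8}+\nu^{1/2}\sum_{\lambda\ge16\nu}\min(\lambda^{-1/8},\lambda^{-1})\lesssim\nu^{3/8}.
\end{aligned}
$$

This proves (6.4).

Now take two radiating solutions. Their difference is determined by the differences of $\psi_\pm$, $\mathbb P_{\rm h}v$, $\vartheta$ and $\sigma$. Let $\mu=\Lambda(1+\mathfrak s_1+\mathfrak s_2)$, and use the radius $\tau/2-\int_0^t\mu^2$. Let $\mathfrak d(t)$ be the $A^1$ norm of the difference, built from $|\cdot|_A$.

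All sources are quadratic with one horizontal derivative. By (6.4), their differences are bounded by $C\Lambda^{-1}\mu\mathfrak d$. Lemma 4.2 gives
$$\int\mu\mathfrak d\,dt\le C\Lambda^{-1}\int\mu\mathfrak d\,dt<\infty .$$
For large $\Lambda$, the difference therefore vanishes until the radius reaches zero. Since $\mu\in L^2(0,T)$, finitely many repetitions cover $[0,T]$. ∎

## 7. Proof of Theorem 2

All terms in (1.3) will be bounded in every $L^pL^\infty$, so it suffices to treat $p=2$. We extract subsequences freely, because all the limits will be shown to be unique.

**Step 1: two consequences of the uniform bounds.** We have $\|\sigma^k_\lambda\|_2\lesssim\min(\varepsilon\lambda,1)\lambda^{-1/2}\|W^k\|_{Y_k}$. Hence $\|\sigma^k\|_2\lesssim\varepsilon^{1/2}\|W^k\|_{Y_k}$ and $|\zeta|\lesssim\varepsilon^{1/2}$. Also $\beta=\varepsilon\nabla\xi$ and $\sum_m\omega(k,m)^2\lesssim\langle k\rangle$. By (3.2), $u-M$ and $a-v$ therefore tend to $0$ in $L^pL^\infty$, with all their $x$-derivatives.

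Next apply (4.2) in Duhamel's formula for $\tilde U$, recalling that $T\le\tau_1$. With (5.3) and Lemma 5.1(b), this gives

$$
\|(\Pi U)_\lambda\|_{L^pL^\infty}\lesssim\gamma_\lambda^{2/p}\qquad(\lambda\le1/\varepsilon,\ p\ge2). \tag{7.1}
$$

**Step 2: the waves.** The time derivative of $\mathcal T(-t)\tilde U$ is $\mathcal T(-t)\mathcal F$, which is bounded in $L^2_tY$. Along a subsequence, each Fourier coefficient of $\mathcal T(-t)\tilde U$ converges uniformly in time. The limit $\mathcal U$ satisfies $\mathcal U(0)=\Pi U_0$ and $\partial_t\mathcal U\in L^2_tY$.

The function $\mathcal T(t)\mathcal U$ solves the linear equation with source $\mathcal T(t)\partial_t\mathcal U$, so it also obeys (7.1). For fixed $\lambda$, $(\Pi U-\mathcal T(t)\mathcal U)_\lambda\to0$ uniformly. Hence

$$
O^\varepsilon:=S_{\varepsilon^{-1/2}}\Pi U=\mathcal T(t)S_{\varepsilon^{-1/2}}\mathcal U+o(1)\quad\text{in }L^2L^\infty . \tag{7.2}
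$$

Up to an arbitrarily small error, the right side is a finite Fourier sum. Its terms oscillate with frequencies $\pm\omega(k,m)/\varepsilon\neq0$. So $O^\varepsilon(\cdot,\cdot,y_\varepsilon)\rightharpoonup0$ for every choice of heights $y_\varepsilon$. By (2.1), we also have $|\partial_yO^\varepsilon|\lesssim\varepsilon^{-1/2}$.

**Step 3: limits at scale $\varepsilon$.** Put $H^\varepsilon=U-O^\varepsilon$. For $0<\varrho\le\frac14$, put $H^\varepsilon_\varrho=U-S_{\varrho/\varepsilon}\Pi U$. For small $\varepsilon$, (7.1) gives

$$
H^\varepsilon-H^\varepsilon_\varrho=S_{\varrho/\varepsilon}\Pi H^\varepsilon,\qquad\|H^\varepsilon-H^\varepsilon_\varrho\|_{L^2L^\infty}\lesssim\varepsilon^{1/16}+\varrho^{1/4}. \tag{7.3}
$$

On these fields $\Pi$ acts only in $x$, since $M=\mathbb PM$. We use the same horizontal multiplier on their limits. By (3.4), (2.4) and (5.3), $\partial_tH^\varepsilon_\varrho$ is $O(1/\varrho)$ in $L^2L^\infty$.

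Let $y_\varepsilon\to y_*$ in $[0,1]$. We consider two cases: either $y_\varepsilon$ is a fixed wall, or its distance to the walls is $\gg\varepsilon$. Substitute $y=y_\varepsilon+\varepsilon\eta$. The functions $H^\varepsilon_\varrho,\vartheta,\sigma$ and their first derivatives in $(t,x,\eta)$ are bounded in $L^2L^\infty$ on each side of a wall. Hence they are bounded and equicontinuous there.

After extraction they converge locally uniformly, for each dyadic $\varrho$. By (7.3), $H^\varepsilon$ converges in $L^2L^\infty_{\rm loc}$ to some $\hat U=(\hat v,0,\hat\theta)$. The third component vanishes because $\partial_yM_3=-\operatorname{div}M_{\rm h}$ is bounded in $L^2L^\infty$. Moreover
$$H^\varepsilon_\varrho\to\hat U-S_\varrho\Pi\hat U,\qquad\|S_\varrho\Pi\hat U\|_{L^2L^\infty}\lesssim\varrho^{1/4}.$$
This gives (6.2).

The seminorm $[\cdot]$ is scale invariant. So the limit $\hat W=(\hat v,\hat\theta,\hat\vartheta,\hat\sigma)$ inherits from (5.3) that $\mathfrak s\in L^p$, and that $\hat W'\in L^pL^\infty$, for all finite $p$. All $x$-derivatives converge as well.

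We claim that $\hat W$ solves (6.1). Let $O=(O_{\rm h},O_3,O_\theta)=O^\varepsilon(t,x,y_\varepsilon)$. Locally in $\eta$, we have $(u,\theta)=O+\hat U+o(1)$ and $a=v+o(1)$, while $O\rightharpoonup0$. The equations for $\vartheta$ and $\sigma$ pass to the limit, since each product has a strongly convergent factor. So do $\sigma=\partial_\eta\xi$ and $\operatorname{av}\xi=0$; the latter holds because $\operatorname{av}F_3=0$.

From (3.1),

$$
\mathbb P_{\rm h}(\partial_ta-Q_{\rm h})=0,\qquad\partial_\eta(\partial_ta-Q_{\rm h})+\nabla(h\theta)=\varepsilon\nabla(\partial_tc-Q_3).
$$

The part of $-Q_{\rm h}$ that is quadratic in $O$ is
$$O_{\rm h}\cdot\nabla O_{\rm h}+O_\theta\nabla O_\theta-O_3\nabla O_3 .$$
It is independent of $\eta$. It is also a horizontal gradient, because $O_{\rm h}$ is one. So both $\partial_\eta$ and $\mathbb P_{\rm h}$ annihilate it. The terms linear in $O$ tend weakly to zero.

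Testing against functions compactly supported in $[0,T)\times\mathbb T^2\times\mathbb R$ gives (6.1), including the initial conditions. Here $v_*=\mathbb P_{\rm h}v_0(\cdot,y_*)$, and $\theta_*$ is as follows.

* If $y_\varepsilon=0$, then $\theta_*=\theta_0(x,0)\operatorname{sgn}\eta$. By Proposition 6.1, $\hat W$ is determined by the wall traces. Put $\hat U_b=\hat U-\bar U|_{z=0}$ for $\eta>0$. The top wall is symmetric.
* If $y_\varepsilon$ is far from the walls, then $\theta_*=\theta_0(x,y_*)$. By uniqueness and translation invariance, $\hat W$ does not depend on $\eta$. Then (6.2) gives $\operatorname{div}\hat v=0$ and $\nabla\hat\theta=0$. So $\hat v$ solves the Euler equations, and $\hat\theta=\operatorname{av}\hat\vartheta$ is constant. Thus $\hat U=\bar U|_{z=y_*}$.

**Step 4: the expansion in material coordinates.** The Euler flows $\bar v(\cdot,\cdot,z)$ depend continuously on $z$. Arguing by contradiction with the second case above, for each dyadic $\varrho$,

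$$
\lim_{\ell\to\infty}\limsup_{\varepsilon\to0}\ \sup_{t,\,x,\ \ell\varepsilon\le y\le1-\ell\varepsilon}|H^\varepsilon_\varrho-\bar U|=0 .
$$

By (7.3), the same double limit vanishes for the $L^2L^\infty$ norm of $H^\varepsilon-\bar U$ over $\ell\varepsilon\le y\le1-\ell\varepsilon$. Combine this with the first case. We find that $\|\hat U_b\|_{L^2L^\infty(\eta>\ell)}\to0$ as $\ell\to\infty$, and that

$$
H^\varepsilon=\bar U+\hat U_b(y/\varepsilon)+\hat U_b^{\rm top}((1-y)/\varepsilon)+o(1)\quad\text{in }L^2L^\infty .
$$

**Step 5: Eulerian coordinates.** For the wall solution, $\hat\xi=\int_0^\eta\hat\sigma$ and $|\hat\sigma|\le\frac12$. So $Z=\eta+\hat\xi$ is a bi-Lipschitz change of variable on the half-line. Define $U_b(Z)=\hat U_b(\eta)$ and $w_b=(\partial_t+\hat v\cdot\nabla)\hat\xi$.

The first two equations of (6.1) give the temperature and divergence equations of (1.4). For the momentum equation, put $P_b^0=\int_0^Z\theta_b$. Add the Eulerian horizontal gradient of $P_b^0$ to $(\partial_t+\hat v\cdot\nabla)\hat v$. In material coordinates the sum is
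$$\mathcal E+\nabla\big(P_b^0+\hat\xi\operatorname{av}\theta_0|_{z=0}\big).$$
By (6.1), this is a gradient independent of $\eta$, and we absorb it into the pressure. Subtracting the Euler equation for $V$ gives (1.4). The chain rule is legitimate because, by (6.1), $\hat\xi$, $\hat\theta$ and $\hat v-\hat v|_{\eta=0}$ have first derivatives in $L^pL^\infty_{\rm loc}$.

It remains to replace $y$ by $z=y+\varepsilon\xi$ in the profiles. The change in $\bar U$ is $o(1)$, and the change in the wave term is $O(\varepsilon^{1/2}\|\xi\|_\infty)$. For the layer, $U_b(z/\varepsilon)=\hat U_b(\eta')$, where
$$\int_0^{\eta'}(1+\hat\sigma)\,d\eta=\int_0^{y/\varepsilon}(1+\sigma(\varepsilon\eta))\,d\eta .$$
Thus $\eta'$ is comparable to $y/\varepsilon$, and $\eta'-y/\varepsilon\to0$ uniformly for bounded $y/\varepsilon$. The decay and the Lipschitz bound of $\hat U_b$ give $U_b(z/\varepsilon)-\hat U_b(y/\varepsilon)\to0$ in $L^2L^\infty$. With (7.2) and Step 1, this proves (1.3) along the subsequence.

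**Step 6: the resonant equation.** We use the filtering method [Sc]. Let $u[f]$ be the velocity part of $f$. Define, coefficient by coefficient in Fourier space,

$$
\mathcal B(f,g)=\lim_{s_0\to\infty}\frac1{s_0}\int_0^{s_0}e^{-s\mathcal L}\,\Pi\sum_{j=1}^3\partial_j\big(u_j[e^{s\mathcal L}f]\;e^{s\mathcal L}g\big)\,ds .
$$

Since $w^\varepsilon=0$ on the walls, the extension of $\mathbf U^\varepsilon$ solves (1.1) weakly on $\mathbb T^2\times\mathbb S$. By (1.3), it equals $\mathcal T(t)(\bar U+\mathcal U)+o(1)$ in $L^2_{t,x,z}$. Apply $\mathcal T(-t)\Pi$ to the equation. Each Fourier coefficient of the nonlinearity is a bounded bilinear form on $L^2$. Approximation by finite sums and the Riemann–Lebesgue lemma give

$$
\partial_t\mathcal U+\mathcal B(\bar U+\mathcal U,\bar U+\mathcal U)=0,\qquad\mathcal U(0)=\Pi U_0 . \tag{7.4}
$$

We prove uniqueness among solutions $\mathcal U=\Pi\mathcal U\in L^\infty_tY$ with any positive radius. We count resonances as in [BMN].

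Decompose $f$ and $g$ into eigenmodes of $\mathcal L$. Suppose that modes $(k_1,m_1)$ and $(k_2,m_2)$ contribute to their sum $(k,m)$. Their absolute frequencies are $\omega_j\in\{0,\omega(k_j,m_j)\}$, and $\omega:=\omega(k,m)>0$ equals $\pm\omega_1\pm\omega_2$. Hence

$$
\omega^4-2\omega^2(\omega_1^2+\omega_2^2)+(\omega_1^2-\omega_2^2)^2=0 .
$$

Fix $k_1,k_2,m$ and the types of the modes, and multiply by $\prod_j(|k_j|^2+m_j^2)^2$. The result is a polynomial in $m_1$ of degree eight, with leading coefficient $\omega^4\ne0$. So at most eight values of $m_1$ occur.

The vertical velocity of the first mode is at most $\omega_1$ times its size. So the interaction coefficient is at most $|k|+\omega_1|m|$. Since $\omega_1\le\omega+\omega_2$,

$$
\omega_1|m|\le\omega_1|m_1|+\omega_1\min(|m|,|m_2|)\le|k_1|+|k|+|k_2| .
$$

With $|f^k|_\infty$ the supremum over $m$ of the Fourier coefficients, it follows that
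$$|\mathcal B(f,g)^k|_\infty\lesssim\sum_{k_1+k_2=k}(|k_1|+|k_2|)\,|f^{k_1}|_\infty|g^{k_2}|_\infty .$$
Thus $\mathcal B$ loses one horizontal derivative and no vertical one. Uniqueness follows from the shrinking-radius argument that ends the proof of Proposition 6.1, in this norm and with $\mu$ a large constant.

All profiles are now uniquely determined, so (1.3) holds for the whole family. ∎

## 8. Proof of Theorem 3

**(a)** For the wall data, the solution of (6.3) with $\mathcal F_\pm=0$ is

$$
\psi^{k}_{\pm,\rm lin}=-2b^k\,\mathbf 1_{\{\pm\eta<0\}}\,J_0\big(2\sqrt{|k|t|\eta|}\big).
$$

Indeed, the series $J_0(2\sqrt s)=\sum_n(-s)^n/n!^2$ shows that $\partial_t\partial_\eta\psi^k_{\pm,\rm lin}=\pm|k|\psi^k_{\pm,\rm lin}$. At $t=0$ its $\eta$-derivative is $\pm2b^k\delta_0$, as required. For $t>0$ it tends to zero at infinity, so it is the sum of its dyadic blocks.

By (6.4) and the bounds of Step 3, $\mathcal F_\pm\in L^4_tX$ in the norms of Section 6. Lemma 4.2 with $\mu=1$ gives
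$$\|\psi_\pm-\psi_{\pm,\rm lin}\|_{L^2(0,t_0;L^\infty)}\lesssim t_0^{3/4}.$$
So the mean of this difference over $(0,t_0)$ is $O(t_0^{1/4})$ in $L^\infty$.

On $\eta>0$, the quantities $\mathbb P_{\rm h}\hat v-V$, $\operatorname{av}\hat\theta-\operatorname{av}\theta_0|_{z=0}$ and $\hat\sigma$ vanish at $t=0$. Their time derivatives lie in $L^2L^\infty$, so they are $O(t^{1/2})$. In particular, $Z/\eta\to1$ uniformly as $t\to0$. Since $\sup_{s\ge0}|J_0(\alpha s)-J_0(s)|\to0$ as $\alpha\to1$, the stated limit follows.

This shows that $U_b\not\equiv0$ if $b\not\equiv0$. If $b\equiv0$, then $v=V$, $\theta=\vartheta=\theta_*$, $\sigma=0$ is a radiating solution. So $U_b\equiv0$ by Proposition 6.1.

**(b)** The mechanism resembles the unboundedness of the Hardy–Littlewood series $\sum_nn^{-1}\sin(s/n)$ [HL].

Suppose that $|\theta^\varepsilon|\le C$ on $(0,t_0)\times\Omega$ along a sequence $\varepsilon\to0$. By conservation of energy, each Fourier coefficient of the nonlinearity is bounded. Hence $\mathbf U^\varepsilon(\varepsilon s)\rightharpoonup e^{s\mathcal L}U_0$ for each fixed $s\ge0$.

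Choose $k\ne0$ with $b^k\ne0$. The $k$-th mode of the buoyancy of $e^{s\mathcal L}U_0$ is

$$
\sum_{n\ge1}\big(\alpha_n\cos\omega_ns+\alpha_n'\sin\omega_ns\big)\sin\pi nz,\qquad\omega_n=\frac{|k|}{\sqrt{|k|^2+\pi^2n^2}},
$$

where the $\alpha_n$ are the sine coefficients of $\theta_0^k$. This function is bounded by $C$ for all $s\ge0$, and so are its Fejér means.

Since $\pi$ is transcendental, $\mathbb Q[\pi^2]$ is a polynomial ring over the rationals. The elements $|k|^2+\pi^2n^2$ are pairwise non-associate primes in it. Their square roots are therefore linearly independent over its fraction field, and the $\omega_n$ are rationally independent.

By Kronecker's theorem, finitely many of the numbers $e^{i\omega_ns}$ can simultaneously approach any prescribed signs. Thus, for all signs, all $n_0$ and all $z$,

$$
\Big|\sum_{n<n_0}\pm\Big(1-\frac n{n_0}\Big)\alpha_n\sin\pi nz\Big|\le C .
$$

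For each $z$, choose the signs to align the real parts, and then the imaginary parts. This gives $\sum_{n<n_0}(1-n/n_0)|\alpha_n||\sin\pi nz|\le2C$. Integrating in $z$ and letting $n_0\to\infty$ gives $\sum_n|\alpha_n|<\infty$. The sine series of $\theta_0^k$ then converges uniformly, so $b^k=\theta_0^k(0)=0$. This is a contradiction. ∎
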